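\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\textup{Sym}}

\title[Explicit highly transitive and MIF overgroups]{A short proof of the Hyde--Lodha embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyde and Lodha embedded every finitely generated group $G$ in a finitely generated, highly transitive, mixed identity free group that maps onto $G\oplus\Z$ with locally finite kernel. We give a short, self-contained proof of their theorem. The overgroup is defined by a closed formula involving one set of integers, the same for every $G$, and its properties are read off from decimal digits. No inductive construction or limit of marked groups is needed.
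\end{abstract}

\maketitle

\section{Introduction.}

A group of permutations of an infinite set is \emph{highly transitive} if it can carry any finite tuple of distinct points to any other such tuple of the same length. A group $H$ is \emph{mixed identity free} if for each nontrivial $w\in H\ast\langle x\rangle$, where $\langle x\rangle\cong\Z$, some $g\in H$ satisfies $w(g)\neq 1$. Hull and Osin related the two notions: a countable highly transitive permutation group is mixed identity free unless it contains all finitely supported even permutations \cite[Theorem 5.9]{HO}.

Both properties are compatible with amenability, as topological full groups of minimal Cantor systems show (see \cite[Section 6]{EGLM}), and Jacobson \cite{Jac} found a $2$-generated elementary amenable group that is mixed identity free. Hyde and Lodha \cite[Theorem 1.1]{HL} then proved the following general embedding theorem. The purpose of this note is to give it a simpler proof.

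\begin{thm}[Hyde--Lodha]\label{main}
Let $G$ be a finitely generated group, and view $\Gamma=G\oplus\Z$ as a subgroup of $\Sym(\Gamma)$ through the left regular action. There is a finitely generated group $H$ with $G\leq \Gamma\leq H\leq\Sym(\Gamma)$ such that:
\begin{enumerate}
\item $H$ fits into a split exact sequence
$$1\to N\to H\to \Gamma\to 1$$
whose kernel $N$ is locally finite.
\item The action of $H$ on $\Gamma$ is highly transitive.
\item $H$ is mixed identity free.
\end{enumerate}
\end{thm}

Each of the three properties in the next statement holds for $\Z$ and for locally finite groups, and is preserved by extensions. So the theorem gives at once:

\begin{cor}[Hyde--Lodha]
A finitely generated group that is amenable, is elementary amenable, or has no nonabelian free subgroup embeds in a finitely generated, highly transitive, mixed identity free group with the same property.
\end{cor}

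We refer to \cite{HL} for the version for countable groups, and for the applications to the von Neumann--Day problem and to a question of Arzhantseva.

The group in \cite{HL} is obtained by adjoining finitely many involutions to $\Gamma$. Each one flips the translates of an edge of the Cayley graph by a certain subset of $\Z$, namely the set of finite sums of distinct terms of a rapidly growing sequence $\nu_1,\nu_2,\dots$. This sequence is chosen by induction, together with a sequence of radii and a convergent sequence of marked groups, so that the relations certifying local finiteness survive in the limit. For high transitivity, a second induction cancels the unwanted flips one at a time. Lodha \cite{Lod} has since adapted the case $G=\{1\}$ to study quantitative questions on mixed identities, again using a limit of marked groups and an inductive cancellation.

We keep three ideas from \cite{HL}: the form of the generators, the use of edge transpositions to generate the symmetric group of a ball, and the use of repeating patterns to rule out finite supports. The new ingredient is the subset of $\Z$, which contains arbitrarily isolated points. (In \cite{HL}, every point has a neighbour at distance $\nu_1$.) When $\Z$ is cut into blocks of length $10^k$, our set shows just two nonempty patterns. Both occur infinitely often, and one of them is a single point. Having only two patterns gives local finiteness, the single point gives high transitivity with nothing to cancel, and the repetition gives infinite supports. Thus one observation, Lemma \ref{slabs}, replaces both inductions and the passage to the limit. Cutting into blocks of finitely many types is familiar from the use of Kakutani--Rokhlin partitions for topological full groups, as in \cite{GM}, but we need none of that theory. The last step is the criterion of Hull and Osin, which we prove as well, so that the argument depends on no cited result.

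\section{The construction.}

Write $\Gamma=G\oplus\langle z\rangle$, and call $n$ the \emph{height} of $gz^n$, where $g\in G$. Let $S$ consist of $z$ and a finite set of nontrivial elements generating $G$. An \emph{edge} is a pair $e=\{g,gs\}$ with $g\in\Gamma$ and $s\in S$, and $\tau_e$ is the transposition exchanging its two points. The \emph{support} of a permutation is the set of points it moves. The finitely supported permutations of a set $\Omega$ form a locally finite group $\Sym_f(\Omega)$.

Let $A$ be the set of positive integers whose last nonzero decimal digit is $2$ and whose other digits are all $0$ or $1$. Let $B$ be the set of nonnegative integers whose digits are all $0$ or $1$. These sets are infinite and disjoint:
$$A=\{2,12,20,102,112,120,200,1002,\dots\},\qquad B=\{0,1,10,11,100,\dots\}.$$
The members of $A$ are even, and the heights of the two points of an edge $e$ differ by at most $1$. Hence the edges $z^ae$, $a\in A$, are pairwise disjoint, and we may flip them all at once. Define
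$$\sigma_e=\prod_{a\in A}\tau_{z^ae},\qquad N=\langle \sigma_e\mid e\text{ is an edge}\rangle,\qquad H=\langle \Gamma,N\rangle.$$
As $z$ is central in $\Gamma$, we have $g\sigma_eg^{-1}=\sigma_{ge}$ for $g\in\Gamma$. Therefore $N$ is normal in $H=\Gamma N$, and $H$ is generated by the finite set $S\cup\{\sigma_{\{1,s\}}\mid s\in S\}$.

For $m\in\{10,100,1000,\dots\}$, let $V_m\subset\Gamma$ be the ball of radius $m/10$ about $1$ in the word metric of $S$, and let $N_m$ be generated by the finitely many $\sigma_e$ with $e\subseteq V_m$. Then $N$ is the increasing union of the groups $N_m$. Let $\Omega_m\supseteq V_m$ be the set of points with height in $[-m/2,m/2)$. The sets $z^{jm}\Omega_m$, $j\in\Z$, partition $\Gamma$, and we call them \emph{slabs}.

\begin{lemma}\label{slabs}
The group $N_m$ preserves each slab, and there are homomorphisms $\alpha,\beta\colon N_m\to\Sym_f(\Omega_m)$ such that, for all $f\in N_m$ and $j\in\Z$,
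$$(z^{-jm}fz^{jm})|_{\Omega_m}=
\begin{cases}
\alpha(f)&\text{if }j\in A,\\
\beta(f)&\text{if }j\in B,\\
1&\text{otherwise.}
\end{cases}$$
Moreover, $\alpha(\sigma_e)=\tau_e$ for every edge $e\subseteq V_m$.
\end{lemma}

\begin{proof}
Put $T=A\cap[0,m)$, a set whose largest element is $m/5$. Consider an integer $jm+t$ with $0\leq t<m$. If $t=0$, it lies in $A$ exactly when $j\in A$. If $t\neq0$, it lies in $A$ exactly when $t\in T$ and $j\in B$, since for $j\geq 0$ its last nonzero digit is that of $t$. So for each edge $e\subseteq V_m$,
$$\sigma_e=\prod_{j\in A}z^{jm}\tau_ez^{-jm}\ \prod_{j\in B}z^{jm}\rho_ez^{-jm},\qquad\text{where }\rho_e=\prod_{t\in T}\tau_{z^te}.$$
Both $\tau_e$ and $\rho_e$ move finitely many points, all with height in $[-m/10,3m/10]$, so both lie in $\Sym_f(\Omega_m)$. Hence $N_m$ preserves each slab. The homomorphism $f\mapsto (z^{-jm}fz^{jm})|_{\Omega_m}$ sends $\sigma_e$ to $\tau_e$ if $j\in A$, to $\rho_e$ if $j\in B$, and to $1$ otherwise. A homomorphism is determined by its values on generators, so the lemma follows.
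\end{proof}

The three parts of Theorem \ref{main} are the next three propositions.

\begin{prop}\label{extension}
The group $N$ is locally finite, and $H=N\rtimes\Gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{slabs}, the pair $(\alpha,\beta)$ embeds the finitely generated group $N_m$ in the locally finite group $\Sym_f(\Omega_m)\times\Sym_f(\Omega_m)$. So each $N_m$ is finite, and $N$ is locally finite. Also, $N_m$ fixes the slabs with $j<0$ pointwise, whereas a nontrivial element of $\Gamma$ fixes no point. Hence $N\cap\Gamma=\{1\}$.
\end{proof}

\begin{prop}\label{HT}
The action of $N$ on $\Gamma$ is highly transitive, and hence so is that of $H$.
\end{prop}

\begin{proof}
Given two tuples of distinct points of the same length, choose $m$ so that both lie in $V_m$. The transpositions along the edges of a finite connected graph generate the symmetric group of its vertices, so $\alpha(N_m)=\Sym(V_m)$. Take $f\in N_m$ such that $\alpha(f)$ carries the first tuple to the second. Since $2\in A$, the element $z^{-2m}fz^{2m}\in N$ does the same.
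\end{proof}

\begin{prop}\label{MIF}
No nontrivial element of $H$ has finite support, and $H$ is mixed identity free.
\end{prop}

The second assertion follows from the first by the criterion of Hull and Osin \cite[Theorem 5.9]{HO}. We state the form we need and recall the standard argument.

\begin{lemma}[Hull--Osin]\label{criterion}
Let $K$ be a highly transitive group of permutations of an infinite set. If every nontrivial element of $K$ has infinite support, then $K$ is mixed identity free.
\end{lemma}

\begin{proof}
Write a nontrivial element of $K\ast\langle x\rangle$ as
$$w=h_nx^{\epsilon_n}\cdots h_1x^{\epsilon_1}h_0,\qquad h_i\in K,\quad \epsilon_i=\pm1,$$
where $\epsilon_i=\epsilon_{i+1}$ whenever $0<i<n$ and $h_i=1$. If $n=0$ there is nothing to prove, so let $n\geq1$. Choose points $p_0,\dots,p_n$ in turn, and put $q_i=h_i\cdot p_i$, so that the sets $\{p_i,q_i\}$ are pairwise disjoint and $p_i\neq q_i$ whenever $h_i\neq1$. This is possible because disjointness excludes only finitely many points at each step, and each $h_i\neq 1$ moves infinitely many.

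We seek $g\in K$ with $g^{\epsilon_i}\cdot q_{i-1}=p_i$ for $1\leq i\leq n$. The $i$th condition reads $g\cdot u_i=v_i$, where $(u_i,v_i)$ is $(q_{i-1},p_i)$ if $\epsilon_i=1$ and $(p_i,q_{i-1})$ if $\epsilon_i=-1$. The only possible coincidences among these $2n$ points are of the form $p_i=q_i$ with $0<i<n$. In that case $h_i=1$, so $\epsilon_i=\epsilon_{i+1}$, and the coincidence is $v_i=u_{i+1}$ or $u_i=v_{i+1}$. Thus $u_1,\dots,u_n$ are distinct, and so are $v_1,\dots,v_n$. High transitivity provides $g$, and then $w(g)\cdot p_0=q_n\neq p_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{MIF}]
Write a nontrivial element of $H$ as $gf$, with $g\in\Gamma$ and $f\in N_m$ for some $m$. If $g\neq1$, then $gf$ moves every point of every slab with $j<0$, because $f$ fixes these points. If $g=1$, then $\alpha(f)\neq1$ or $\beta(f)\neq1$. As $A$ and $B$ are both infinite, $f$ then acts nontrivially on infinitely many slabs. In either case the support is infinite. By Proposition \ref{HT} and Lemma \ref{criterion}, $H$ is mixed identity free.
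\end{proof}

\end{document}
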